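\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\ch}{\operatorname{ch}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\geh}{\mathfrak g}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\WW}{\mathbb W}
\newcommand{\DD}{\mathbb D}
\newcommand{\EE}{\mathbb E}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\Proof}{\noindent{\sl Proof.}\quad}
\newcommand{\qed}{~\rule{1mm}{2.5mm}\medskip}

\begin{document}

\title{Demazure Modules of Loop Type and Sortable Elements}
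\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For a symmetric Kac--Moody algebra, we study the module generated from an
extremal vector by the loop generators $e_{i,r}$. For every Weyl group
element, it is the image of the homology of a quiver Grassmannian. For
inverses of Coxeter-sortable elements, its character has a tensor product
structure and a closed expression in $q$-binomial coefficients. In type $A$,
the corresponding Schubert varieties have reduced arc schemes.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

Extending a computation of Sanderson \cite{S}, Kuniba, Misra, Okado and
Uchiyama \cite{KMOU} showed that certain affine Demazure crystals are tensor
powers of a perfect crystal, up to a factor of bounded size. Fourier and
Littelmann \cite{FoL1} obtained such factorizations of characters without
perfect crystals. They also identified the $\geh$-stable Demazure modules of
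level one, for $\geh$ of type $ADE$, with the local Weyl modules $H(\la)$ of
$\geh[t]$ \cite{FoL2}. For $\la=\sum_i\la_i\La_i$ the factorization then becomes
\begin{equation}\label{eq:weyl}
\ch H(\la)=\prod_i\bigl(\ch H(\La_i)\bigr)^{\la_i}.
\end{equation}

In this form, the question of a tensor product structure can be asked for any
symmetric Kac--Moody algebra $\geh$ and any element $w$ of its Weyl group. One
takes for $H(\la)$ the total homology of Nakajima's Lagrangian quiver
varieties. It carries operators $e_{i,r},f_{i,r}$ $(r\ge0)$, which are
$e_i\otimes t^r,f_i\otimes t^r$ in finite type. Let $D_w(\la)$ be the subspace
generated from the extremal vector of weight $w\la$ by all the $e_{i,r}$. We
call it the {\em Demazure module of loop type}. It is graded and
finite-dimensional, and its part of degree zero is the usual Demazure module
$V_w(\la)$.

We first describe $D_w(\la)$ geometrically for every $w$
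(Theorem \ref{th:image}). We then prove
\begin{equation}\label{eq:main}
\ch D_w(\la)=\prod_i\bigl(\ch D_w(\La_i)\bigr)^{\la_i}
\end{equation}
whenever $w^{-1}$ is sortable, in the sense of Reading \cite{R}, for some Coxeter
element (Theorem \ref{th:tensor}). For the same $w$ we compute the full graded
character (Theorem \ref{th:formula}). Here $\geh$ may be of finite, affine or
indefinite type. The elements covered include the sequence
$r_{k-1}\cdots r_1r_0$ for $\widehat{\mathfrak{sl}}_n$ used in \cite{KMOU}. They
also include the longest element in finite type, for which (\ref{eq:main}) is
(\ref{eq:weyl}).

The closest earlier results are the following. Savage \cite{Sa} and Savage and
Tingley \cite{ST} realized $V_w(\la)$ geometrically, which corresponds to degree
zero in Theorem \ref{th:image}. The stratification in its proof is the one
Nakajima \cite{N3} used for highest weight vectors. Global Weyl modules were
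related to arcs of flag varieties in \cite{Ka,FM}; see also \cite{DF}. Linshaw
and Song \cite{LS} proved that generic determinantal varieties have reduced arc
schemes. Corollary \ref{co:arc} extends this to all the Schubert varieties of
type $A$ attached to our elements $w$.

These results fall short of a complete answer, since we do not determine all
$w$ for which (\ref{eq:main}) holds.

Section 1 collects the facts we use about quiver varieties. The three theorems
are stated and proved in section 2. Section 3 treats finite type and
$\widehat{\mathfrak{sl}}_n$, and section 4 describes what is left open.

\section{Quiver varieties}

\subsection{Notation}
Let $(a_{ij})$ be a symmetric generalized Cartan matrix indexed by
$I=\{1,\dots,n\}$. The numbering is arbitrary but fixed. As usual,
$\alpha_i,h_i,\La_i,r_i$ are the simple roots, simple coroots, fundamental
weights and simple reflections, and $\succ$ is the Bruhat order. For a dominant
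integral weight $\la=\sum\la_i\La_i$, let $V(\la)$ be the irreducible highest
weight module.

Join $i\ne j$ by $-a_{ij}$ edges. Each edge gives two opposite arrows
$a:s(a)\to t(a)$ and $\bar a$. Define the degree $|a|$ to be $0$ if $t(a)<s(a)$
and $1$ otherwise, and put $\sgn a=(-1)^{|a|}$. The preprojective algebra $\Pi$
is the path algebra modulo the relations
\[
\sum_{s(a)=i}(\sgn a)\,\bar aa=0\qquad(i\in I),
\]
which are homogeneous of degree one. Let $\Pi(i,j)_k$ be the span of the paths
of degree $k$ from $i$ to $j$. It is finite-dimensional. With $T_j=\C^{\la_j}$,
set
\[
E=\bigoplus_{i\in I,\ k\ge0}E_{i,k},\qquad
E_{i,k}=\bigoplus_j\Hom(\Pi(i,j)_k,T_j),\qquad (ax)(p)=x(pa).
\]
This is a $\Pi$-module, and $a$ maps $E_{s(a),k}$ to $E_{t(a),k-|a|}$. Its socle
$\bigoplus T_i$ lies in degree zero. A homomorphism from a finite-dimensional
nilpotent module $N$ to $E$ is the same as a family of linear maps $N_i\to T_i$.

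For a finite-dimensional submodule $N\subset E$, put
$\wt N=\la-\sum_i(\dim N_i)\alpha_i$ and consider the complex
\[
N_i\overset{\sigma}{\longrightarrow}
C_i=T_i\oplus\bigoplus_{s(a)=i}N_{t(a)}
\overset{\tau}{\longrightarrow}N_i .
\]
The components of $\sigma$ are the projection to $T_i$ and the arrows $a$, and
$\tau=\sum(\sgn a)\bar a$. Define submodules $N^-\subset N\subset N^+$, which
differ from $N$ only at $i$, by
\[
N^-_i=\operatorname{Im}\tau,\qquad
N^+_i=\{x\in E_i\mid ax\in N\text{ whenever }s(a)=i\}.
\]
Both depend only on the spaces $N_j$ with $j\ne i$. Replacing $N_i$ by any
subspace between $N_i^-$ and $N_i^+$ gives a submodule. By the definition of $E$,
the formula for $\sigma$ identifies $N_i^+$ with $\operatorname{Ker}\tau$. Writing
$\varepsilon_i(N)=\dim N_i/N_i^-$, we get
\begin{equation}\label{eq:string}
\dim N_i^+/N_i-\varepsilon_i(N)=\langle\wt N,h_i\rangle .
\end{equation}

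\subsection{Lagrangian varieties and their cells}\label{ss:cells}
Let $L(\mu)$ be the projective variety of submodules of $E$ of weight $\mu$. It
is Nakajima's Lagrangian quiver variety \cite{Lu,ST}, that is, the central fibre
of a projective morphism $\mathfrak M(\mu)\to\mathfrak M_0(\mu)$ from a smooth
symplectic variety to an affine one. By \cite{N1,N2}, it has pure dimension
\[
d(\mu)=\tfrac12\dim\mathfrak M(\mu)=\tfrac12\bigl((\la,\la)-(\mu,\mu)\bigr)
\]
and $\dim V(\la)_\mu$ irreducible components. In particular, it is empty unless
$\mu$ is a weight of $V(\la)$, and it is a point if $\mu$ is extremal.

As in \cite{N1}, let $z\in\C^*$ act on $\mathfrak M(\mu)$ by multiplying each arrow
$a$ by $z^{|a|}$ and the framing maps $T_i\to N_i$ by $z$. The arrows of degree
zero form no oriented cycle, so this action contracts $\mathfrak M_0(\mu)$ to the
origin. Hence $L(\mu)$ is the set of points having a limit as $z\to\infty$. On
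$L(\mu)$ the action is induced by multiplication by $z^k$ on $E_{i,k}$. The fixed
points are therefore the graded submodules, and the limit of $N$ is the module
$\gr N$ spanned by the terms of highest degree of its elements.

Each connected component $F$ of the fixed locus is smooth and projective. We
call $\{N\mid\gr N\in F\}$ the {\em cell} of $F$. By \cite{BB}, it is a bundle of
affine spaces over $F$, and the cells can be ordered so that all initial unions
are closed. Every cell has dimension $d(\mu)$, because the symplectic form has
weight one.

\subsection{Actions of $e_{i,r}$ and $f_{i,r}$}\label{ss:ops}
We write $H_*$ for Borel--Moore homology with complex coefficients. Set
$H(\la)=\bigoplus_\mu H_*(L(\mu))$, and give $H_{2d(\mu)-2p}(L(\mu))$ weight $\mu$ and
degree $p$. Varagnolo \cite{V} constructed a Yangian action by convolution.
Forgetting equivariance, we obtain operators $e_{i,r},f_{i,r},h_{i,r}$ of degree
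$r$ on $H(\la)$, which satisfy
\begin{equation}\label{eq:rel}
[e_{i,r},f_{j,s}]=\delta_{ij}h_{i,r+s},\qquad
[h_{i,r},e_{j,s}]=a_{ij}e_{j,r+s}.
\end{equation}
Those with $r=0$ make the part of degree zero into $V(\la)$ \cite{N2}.

We recall how $f_{i,r}$ is defined. The spaces $N_i\subset C_i$ form vector bundles
on $\mathfrak M(\mu)$. Let $\mathcal L$ be the tautological line bundle on
$\mathbf P(C_i/N_i)$. Then $\tau$ gives a section of $\Hom(\mathcal L,N_i)$. Its zero
locus is the Hecke correspondence, which is smooth of the expected dimension
\cite{N2}. Over $N\in L(\mu)$ this locus consists of the submodules $N'$ with
$N\subset N'\subset N^+$ and $\dim N'/N=1$. Up to a sign, $f_{i,r}$ is the composite
of the pull-back to $\mathbf P(C_i/N_i)$, the refined Gysin map of this section,
the cap product with $c_1(\mathcal L)^r$, and the push-forward by $(N,N')\mapsto N'$.
The operator $e_{i,r}$ uses the same correspondence in the opposite direction.
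Both are defined with supports.

\subsection{Homology of lowest weight}
For a complex variety $Z$, the mixed Hodge structure on $H_k(Z)$ has weights at
least $-k$ \cite{De}. Let $P(Z)$ be the sum over $k$ of the parts of weight $-k$,
and call $Z$ {\em pure} if $P(Z)=H_*(Z)$. Proper push-forward, smooth pull-back,
Gysin maps and Chern classes preserve $P$. If $Z'\subset Z$ is closed, the long
exact sequence gives an exact sequence
\begin{equation}\label{eq:exact}
P(Z')\longrightarrow P(Z)\longrightarrow P(Z\setminus Z')\longrightarrow0 .
\end{equation}
If $Z'$ and $Z\setminus Z'$ are pure, the connecting maps vanish for weight
reasons, so $Z$ is pure and $H_*(Z')\to H_*(Z)$ is injective. Cells are pure.
Induction along their ordering gives the following.

\begin{lemma}\label{le:cells}
The variety $L(\mu)$ is pure. If $Z\subset L(\mu)$ is a closed union of cells,
then $H_*(Z)\to H_*(L(\mu))$ is injective, and
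\[
\dim H_{2d(\mu)-k}(Z)=\sum_{F\subset Z}\dim H^k(F).
\]
\end{lemma}

\section{Demazure modules of loop type}

\subsection{The module and its variety}
Let $M_w$ be the unique submodule of $E$ of weight $w\la$, and let $u_{w\la}$ be the
class of the point $L(w\la)$. We define $D_w(\la)$ as the smallest subspace of
$H(\la)$ that contains $u_{w\la}$ and is stable under all $e_{i,r}$. Its graded
character is written $\ch_q$, and $\ch$ is the value at $q=1$. Let
\[
X_w=\{N\mid N\text{ is a submodule of }M_w\}\subset\bigsqcup_\mu L(\mu).
\]

Suppose that $r_iw\succ w$. Then $w\la+\alpha_i$ is not a weight of $V(\la)$, so
$\varepsilon_i(M_w)=0$. By (\ref{eq:string}), the module $M_w^+$ formed at $i$ has
weight $r_iw\la$. Thus
\begin{equation}\label{eq:M}
M_{r_iw}=M_w^+ .
\end{equation}

\subsection{Theorems}

\begin{theorem}\label{th:image}
For every $w$ and $\la$, the module $D_w(\la)$ is the image of
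$H_*(X_w)\to H(\la)$.
\end{theorem}

Let $m=(m_i)\in\Z_{\ge0}^I$. List the pairs $(i,k)$ with $0\le k<m_i$ in increasing
order of their {\em position} $kn+i$, and let $i_1,\dots,i_l$ be their first
entries. Our assumption on $w$ is the following.
\begin{description}
\item[(S)] For some numbering of $I$ and some $m$, the element $w$ has the
reduced expression $w=r_{i_l}\cdots r_{i_2}r_{i_1}$.
\end{description}
By the definition of sortable elements \cite{R}, (S) holds whenever $w^{-1}$ is
$c$-sortable for a Coxeter element $c=r_1\cdots r_n$. When (S) is assumed, we use
its numbering in section 1.

\begin{theorem}\label{th:tensor}
Assume {\rm(S)}. For every $\la$, the natural map is an isomorphism
$H_*(X_w)\simeq D_w(\la)$, and
\[
\ch D_w(\la)=\prod_{i\in I}\bigl(\ch D_w(\La_i)\bigr)^{\la_i}.
\]
\end{theorem}

\subsection{Proof of Theorem \ref{th:image}}
For a closed subvariety $Z$ of $\bigsqcup L(\mu)$, let $\bar P(Z)$ be the image of
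$P(Z)$ in $H(\la)$. Since $L(\mu)$ is pure and morphisms of mixed Hodge structures
are strict, $\bar P(Z)$ is also the image of $H_*(Z)$. The next lemma plays the
role that Kashiwara's recursion for Demazure crystals plays in \cite{KMOU}.

\begin{lemma}\label{le:rec}
If $r_iw\succ w$, then $\bar P(X_{r_iw})$ is spanned by the subspaces
\[
f_{i,p_s}\cdots f_{i,p_1}\bar P(X_w)\qquad(s\ge0,\ p_1,\dots,p_s\ge0).
\]
\end{lemma}

\Proof
Write $X=X_{r_iw}$ and $Y=X_w$. By (\ref{eq:M}), every $N\in X$ satisfies
$N^+\in X$ and $N^-\in Y$. The first fact shows that the given subspaces lie in
$\bar P(X)$.

Let $X^s$ and $X^{\ge s}$ be the subsets of $X$ on which $\varepsilon_i=s$ and
$\varepsilon_i\ge s$. The second is closed, and $X^0$ is an open subset of $Y$. The
spaces $N_i^+/N_i$ form a vector bundle $K$ on $X^0$. The map
$\pi:N\mapsto N^-$ identifies $X^s$ with the bundle of $s$-planes in $K$. Let
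$x_1,\dots,x_s$ be the Chern roots of its tautological subbundle, and put
\[
g_p=\sum_{\theta\in\mathfrak S_s}x_{\theta(1)}^{p_1}\cdots x_{\theta(s)}^{p_s}.
\]
These polynomials span the symmetric polynomials. By the Grassmann bundle
theorem, $P(X^s)$ is therefore spanned by the classes $g_p\cap\pi^*\alpha$ with
$\alpha\in P(X^0)$. We may take $\alpha$ supported in one $L(\mu)$.

By (\ref{eq:exact}), $\alpha$ extends to a class $\tilde\alpha\in P(Y)$. Each Hecke
correspondence raises $\varepsilon_i$ by one, so we obtain a class
\[
\beta=f_{i,p_s}\cdots f_{i,p_1}\tilde\alpha\in P(X^{\ge s}).
\]
It is pushed forward from the variety of chains $N^{(0)}\subset\cdots\subset N^{(s)}$
with $N^{(0)}\in Y$ whose successive quotients $\mathcal L_b$ are lines at $i$. Such a
chain ends in $X^s$ exactly when it starts in $X^0$. So the restriction of $\beta$
to $X^s$ can be computed over $X^0$.

Over $X^0$ the image of $\tau$ is the bundle $N^{(0)}_i$. At step $b$, the section of
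section \ref{ss:ops} thus takes values in the subbundle
$\Hom(\mathcal L_b,N_i^{(0)})$, and is fibrewise transverse there. The excess bundle
is $\Hom(\mathcal L_b,N^{(b-1)}_i/N^{(0)}_i)$. With $x_b=c_1(\mathcal L_b)$, its Euler
class is $\prod_{a<b}(x_a-x_b)$. Consequently $\beta|_{X^s}$ is, up to a sign, the
push-forward of
\[
x_1^{p_1}\cdots x_s^{p_s}\prod_{a<b}(x_a-x_b)\cap\pi^*\alpha
\]
from the bundle of complete flags in the tautological subbundle. This
push-forward is antisymmetrization followed by division by the Vandermonde
product. Hence $\beta|_{X^s}=\pm g_p\cap\pi^*\alpha$.

By (\ref{eq:exact}), $P(X^{\ge s})$ is spanned by such classes $\beta$ together with
the image of $P(X^{\ge s+1})$. Descending induction on $s$ finishes the proof.
\qed

\noindent{\sl Proof of Theorem \ref{th:image}.}\quad
The variety $X_w$ contains $M_w$ and is closed under passing to submodules. Hence
$D_w(\la)\subset\bar P(X_w)$. We prove the opposite inclusion by induction on the
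length of $w$. It is clear for $w=1$.

Let $w'=r_iw\succ w$. The operators $h_{j,r}$ preserve the line $\C u_{w'\la}$, so
they preserve $D_{w'}(\la)$ by (\ref{eq:rel}). Since $w'\la-\alpha_i$ is not a
weight, every $f_{i,r}$ kills $u_{w'\la}$. By (\ref{eq:rel}) again, $D_{w'}(\la)$ is
stable under the $f_{i,r}$. Finally, $u_{w\la}$ is a non-zero multiple of
$e_{i,0}^{\langle w\la,h_i\rangle}u_{w'\la}$. Thus $D_{w'}(\la)$ contains
$D_w(\la)=\bar P(X_w)$, and by Lemma \ref{le:rec} it contains $\bar P(X_{w'})$.
\qed

\subsection{Proof of Theorem \ref{th:tensor}}

\begin{lemma}\label{le:sort}
Under {\rm(S)}, the module $M_w$ is the largest submodule of $E$ contained in
$\bigoplus_{i}\bigoplus_{k<m_i}E_{i,k}$.
\end{lemma}

\Proof
Call this largest submodule $M(m)$. It is graded. We use induction on $l$, the
case $l=0$ being trivial. Let $(i,k)$ be the last pair in the list, and let $m'$ be
$m$ with $m_i$ lowered by one. By (\ref{eq:M}), it suffices to show that
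$M(m)=M(m')^+$, formed at $i$.

Every arrow strictly lowers the position. So deleting the component $(i,k)$ from
$M(m)$ leaves a submodule, which must be $M(m')$. It follows that
$M(m)\subset M(m')^+$.

Conversely, $M(m')^+$ is graded. Let $x$ lie in its component $(i,k')$ with $k'>k$.
An arrow from $i$ to $j$ sends $x$ to the component $(j,k')$ if $j<i$, and to
$(j,k'-1)$ if $j>i$. Both positions exceed $kn+i$, so $M(m')$ vanishes there. Thus
$x$ lies in the socle of $E$. As $k'>0$, we get $x=0$. Hence $M(m')^+\subset M(m)$.
\qed

\noindent{\sl Proof of Theorem \ref{th:tensor}.}\quad
By Lemma \ref{le:sort}, a submodule $N$ belongs to $X_w$ if and only if
\begin{equation}\label{eq:cut}
(\gr N)_{i,k}=0\qquad\text{for all }i\text{ and all }k\ge m_i.
\end{equation}
Graded dimensions are constant on each fixed component $F$. So $X_w$ is a closed
union of cells. Lemma \ref{le:cells} and Theorem \ref{th:image} now give
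$H_*(X_w)\simeq D_w(\la)$.

The operators $e_{i,r}$ change homological degrees by even numbers. Hence $X_w$
has no odd homology, and
\[
\ch D_w(\la)=\sum_\mu\chi\bigl(X_w\cap L(\mu)\bigr)e^\mu .
\]
The module $E$ for $\la$ is the direct sum of the modules $E$ for the $\La_i$,
taken $\la_i$ times each. By its uniqueness, $M_w$ decomposes in the same way.
The torus that scales the summands acts on $X_w$. Its fixed points are the direct
sums of submodules of the summands. Since a torus fixed locus has the same Euler
characteristic as the whole variety, the product formula follows.
\qed

\subsection{Application to the full character}
For integer vectors $u=(u_{i,k})$ and $v=(v_{i,k})$, vanishing unless
$0\le k<m_i$, put
\[
\langle u,v\rangle=\sum_{i,k}u_{i,k}(v_{i,k}+v_{i,k-1})
-\sum_{a,k}u_{s(a),k}\,v_{t(a),k-|a|},\qquad
\la\cdot v=\sum_i\la_iv_{i,0}.
\]
A {\em segment} is a pair $\gamma=(i,[k,k'])$ with $0\le k\le k'<m_i$. We identify
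it with the vector that equals $1$ at $(i,k),\dots,(i,k')$ and $0$ elsewhere. We
write $|\gamma|=k'-k+1$ and $\alpha_\gamma=|\gamma|\alpha_i$. Order the segments by
$k+k'$, then by $i$, and break the remaining ties arbitrarily. For every $p\in\Z$,
including negative $p$, set
\[
\qbin p\nu=\prod_{j=0}^{\nu-1}\frac{1-q^{p-j}}{1-q^{j+1}} .
\]

\begin{theorem}\label{th:formula}
Assume {\rm(S)}. Then
\[
\ch_qD_w(\la)=e^\la\sum_{(\nu_\gamma)}\prod_\gamma
e^{-\nu_\gamma\alpha_\gamma}\,
q^{-\nu_\gamma\langle u_\gamma,\gamma\rangle-(|\gamma|-1)\nu_\gamma^2}
\qbin{p_\gamma}{\nu_\gamma}.
\]
The sum runs over all families of integers $\nu_\gamma\ge0$ indexed by the
segments, and
\[
u_\gamma=\sum_{\delta<\gamma}\nu_\delta\,\delta,\qquad
p_\gamma=\la\cdot\gamma+\langle u_\gamma,\gamma\rangle-\langle\gamma,u_\gamma\rangle .
\]
Each weight receives finitely many terms.
\end{theorem}

The proof is a point count. It combines Hausel's Fourier transform \cite{H} with
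the Hall algebra method of Reineke \cite{Re}.

\medskip
\Proof
Let $S_v$ be the variety of graded submodules of $E$ of graded dimension $v$. It
is a union of fixed components, so it is smooth and projective. By
Lemma \ref{le:cells}, Theorem \ref{th:tensor} and (\ref{eq:cut}),
\[
\ch_qD_w(\la)=\sum_v e^{\la-\sum_{i,k}v_{i,k}\alpha_i}\sum_pq^p\dim H^{2p}(S_v).
\]
We count the points $s(v)$ of $S_v$ over a field with $q$ elements. The answer
will be a Laurent polynomial in $q$ independent of the field. By Katz's theorem
\cite{HR}, it then equals the inner sum above.

{\em Step 1: reduction to all modules.}
Let $z(v)$ be the number of graded $\Pi$-modules of dimension $v$, each counted
with weight $1/|\operatorname{Aut}|$. For graded modules $N,K$, consider the usual
complex
\[
\bigoplus\Hom(N_{i,k},K_{i,k})\to
\bigoplus\Hom(N_{s(a),k},K_{t(a),k-|a|})\to
\bigoplus\Hom(N_{i,k},K_{i,k-1}).
\]
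Its first two cohomology groups are the graded $\Hom(N,K)$ and
$\operatorname{Ext}^1(N,K)$. The third is dual to the space of homomorphisms $K\to N$
that raise the degree by one. Suppose that $N\subset E$ and that $K$ lives in
degrees $\ge0$. Such a homomorphism then has no component in $\bigoplus T_i$, so it
is zero. Hence
$\dim\Hom(N,K)-\dim\operatorname{Ext}^1(N,K)=\langle\dim N,\dim K\rangle$.

A graded module of dimension $v$ has $q^{\la\cdot v}$ graded homomorphisms to $E$.
Sorting them by image and kernel gives
\[
q^{\la\cdot v}z(v)=\sum_{u+u'=v}q^{-\langle u,u'\rangle}s(u)z(u').
\]
Introduce symbols $y^u$ with $y^uy^{u'}=q^{-\langle u,u'\rangle}y^{u+u'}$. Put
$Z=\sum z(v)y^v$ and $Z_\la=\sum q^{\la\cdot v}z(v)y^v$. We have shown that
\begin{equation}\label{eq:ratio}
\sum_vs(v)y^v=Z_\la Z^{-1}.
\end{equation}

{\em Step 2: counting all modules.}
Fix a graded vector space $V$ of dimension $v$. The relations of $\Pi$ take values
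in the space dual to that of the families of maps $\omega_i:V_{i,k-1}\to V_{i,k}$.
Express the indicator function of the relations as the average over $\omega$ of
an additive character, and sum over the arrows of degree one. This forces each
arrow of degree zero to commute with $\omega$. We obtain
\begin{equation}\label{eq:z}
z(v)=q^{d_1-d_2}\sum_{\omega}
\frac{\prod_{|a|=0}|\Hom(\omega_{s(a)},\omega_{t(a)})|}
{\prod_i|\operatorname{Aut}\omega_i|},
\end{equation}
where $d_1=\sum_{|a|=1}\sum_kv_{s(a),k}v_{t(a),k-1}$ and
$d_2=\sum_{i,k}v_{i,k}v_{i,k-1}$. Each $\omega_i$ runs over the isomorphism classes
of representations of the linear quiver $0\to1\to\cdots$ of the given dimension.
Thus $\omega$ is a family of multiplicities $\nu_\gamma$ with
$\sum\nu_\gamma\gamma=v$.

Put
\[
\EE(x)=\sum_{\nu\ge0}\frac{x^\nu}{(q-1)\cdots(q^\nu-1)},\qquad
x_\gamma=q^{1-|\gamma|}y^\gamma .
\]
We claim that $Z=\prod_\gamma\EE(x_\gamma)$, with larger segments to the left.

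First, $\langle\gamma,\gamma\rangle=2|\gamma|-1$. So the coefficient of
$y^{\nu\gamma}$ in $\EE(x_\gamma)$ is $q^{-(|\gamma|-1)\nu^2}/|GL_\nu|$. This is the
factor contributed by $\gamma$ alone to (\ref{eq:z}).

It remains to check that, for $\gamma>\delta$, the coefficient of
$\nu_\gamma\nu_\delta$ in the exponent of $q$ in (\ref{eq:z}) is
$-\langle\gamma,\delta\rangle$. Write $\gamma_k,\delta_k$ for the indicator
functions of the two intervals. Write $\hom,\ext$ for dimensions of $\Hom$ and
$\operatorname{Ext}^1$ over the linear quiver. If $\ext(\gamma,\delta)\ne0$, both ends
of $\delta$ exceed those of $\gamma$, contrary to $\gamma>\delta$. Therefore
\[
\hom(\gamma,\delta)=\sum_k\gamma_k\delta_k-\sum_k\gamma_{k-1}\delta_k .
\]
Similarly, $\hom(\delta,\gamma)=0$ unless the two intervals coincide, in which case
$\gamma$ is at the larger vertex. Let $\gamma$ be at $i$ and $\delta$ at $j$. The
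coefficient is
\[
\begin{array}{ll}
-\sum_k(\gamma_k\delta_{k-1}+\delta_k\gamma_{k-1})-\hom(\gamma,\delta)
=-\sum_k\gamma_k(\delta_k+\delta_{k-1})&(i=j),\\[3pt]
-a_{ij}\bigl(\sum_k\delta_k\gamma_{k-1}+\hom(\gamma,\delta)\bigr)
=-a_{ij}\sum_k\gamma_k\delta_k&(i>j),\\[3pt]
-a_{ij}\bigl(\sum_k\gamma_k\delta_{k-1}+\hom(\delta,\gamma)\bigr)
=-a_{ij}\sum_k\gamma_k\delta_{k-1}&(i<j).
\end{array}
\]
In each case it equals $-\langle\gamma,\delta\rangle$, which proves the claim.

{\em Step 3: expansion.}
The series $Z_\la$ is the same product with $x_\gamma$ replaced by
$q^{\la\cdot\gamma}x_\gamma$. From $\EE(qx)=(1+x)\EE(x)$ we have
\[
\frac{\EE(q^px)}{\EE(x)}=\sum_{\nu\ge0} q^{\nu(\nu-1)/2}\qbin p\nu x^\nu\qquad(p\in\Z).
\]
Also $y^ux_\gamma=q^{\langle\gamma,u\rangle-\langle u,\gamma\rangle}x_\gamma y^u$. With
$p=\la\cdot\gamma+\langle u,\gamma\rangle-\langle\gamma,u\rangle$, these two facts give
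\[
\EE(q^{\la\cdot\gamma}x_\gamma)\,y^u\,\EE(x_\gamma)^{-1}
=\sum_{\nu\ge0} q^{-\nu\langle u,\gamma\rangle-(|\gamma|-1)\nu^2}\qbin p\nu y^{u+\nu\gamma}.
\]
Apply this repeatedly to (\ref{eq:ratio}), beginning with the smallest segment.
The result is the formula of the theorem.
\qed

The coefficient of $q^0$ in Theorem \ref{th:formula} is the character of the
ordinary Demazure module $V_w(\la)$.

\section{Finite type and $\widehat{\mathfrak{sl}}_n$}

\subsection{Global Weyl modules}
Let $\geh$ be of type $ADE$, with Borel subalgebra $\mathfrak b$. Then $H(\la)$ is the
graded local Weyl module of $\geh[t]$ \cite{KN}. We use the following known facts
about the global Weyl module $\WW(\la)$; see \cite{CFK,FoL2,Ka}.

Let $\mathfrak S_\la=\prod_i\mathfrak S_{\la_i}$ and
$A_\la=\C[z_{i,a}\mid1\le a\le\la_i]^{\mathfrak S_\la}$. The module $\WW(\la)$ is graded
and free over $A_\la$, with fibre $H(\la)$ at the origin. On an extremal vector,
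$A_\la$ acts through $U(\mathfrak h[t])$. We have $\WW(\La_i)=H(\La_i)[z]$, where
$x\otimes t^r$ acts as $x\otimes(t+z)^r$. The natural map
\[
\iota:\WW(\la)\longrightarrow\bigotimes_i\WW(\La_i)^{\otimes\la_i}
\]
is injective and $A_\la$-linear, and its image consists of
$\mathfrak S_\la$-invariants.

Set $\DD_w(\la)=U(\mathfrak b[t])u_{w\la}\subset\WW(\la)$. It is an $A_\la$-submodule,
and $\DD_w(\La_i)=D_w(\La_i)[z]$.

\begin{proposition}\label{pr:free}
Assume {\rm(S)}. Then $\DD_w(\la)$ is a free direct summand of the $A_\la$-module
$\WW(\la)$, with fibre $D_w(\la)$ at the origin. Moreover,
\[
\DD_w(\la)=\iota^{-1}\Bigl(\bigotimes_i\DD_w(\La_i)^{\otimes\la_i}\Bigr).
\]
\end{proposition}

\Proof
Call the right hand side $\DD'$, and put $\rho=\prod_i(\dim D_w(\La_i))^{\la_i}$. The
tensor product in its definition is free of rank $\rho$ over $\C[z_{i,a}]$. By
Galois descent, its $\mathfrak S_\la$-invariants have rank $\rho$ over $A_\la$. So
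$\DD'$ has rank at most $\rho$.

The image of $\DD_w(\la)$ in $H(\la)$ is $D_w(\la)$, which has dimension $\rho$ by
Theorem \ref{th:tensor}. Lift a homogeneous basis of it to $\DD_w(\la)$. By the
graded Nakayama lemma, the lifts span a free direct summand $F$ of $\WW(\la)$ of
rank $\rho$. We have $F\subset\DD_w(\la)\subset\DD'$. The quotient $\DD'/F$ is a
torsion submodule of the free module $\WW(\la)/F$, so it is zero.
\qed

\subsection{Arcs on Schubert varieties}
Let $G=SL_n$, with Borel subgroup $B$ and its unipotent radical $U$. We write
$J_\infty$ for the arc scheme.

\begin{corollary}\label{co:arc}
If $w\in\mathfrak S_n$ satisfies {\rm(S)}, then the arc scheme of the Schubert variety
$\overline{BwB}/B$ is reduced. The same holds for the image of this variety in any
partial flag variety.
\end{corollary}

\Proof
Taking matrix coefficients on the highest weight vectors embeds
$R=\bigoplus_\la\WW(\la)^*$, the sum of the graded duals, in $\C[J_\infty G]$.
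Multiplication is dual to $\iota$. So $R$ is generated by the $\WW(\La_i)^*$, that
is, by the Taylor coefficients $p_S^{(k)}$ of the Pl\"ucker coordinates.

The ideal $\mathfrak a\subset R$ of functions vanishing on the irreducible scheme
$(J_\infty B)w$ is prime. It equals $\bigoplus_\la\DD_w(\la)^\perp$. By the dual of the
equality in Proposition \ref{pr:free}, it is generated by the $\DD_w(\La_i)^\perp$.
In type $A$ we have $\DD_w(\La_i)=V_w(\La_i)[z]$. Hence $\mathfrak a$ is generated by
those $p_S^{(k)}$ for which $p_S$ vanishes on the Schubert variety.

Let $p=p_{S_1}\cdots p_{S_{n-1}}$ with $|S_i|=i$, and let $O$ be the affine open subset
$\{p\ne0\}$ of $G/U$. These sets cover $G/U$. The ring $\C[J_\infty O]$ is generated
by the $p_S^{(k)}$ and $1/p^{(0)}$. It embeds in $\C[J_\infty G][1/p^{(0)}]$, because
$G\to G/U$ is locally trivial. Therefore it equals $R[1/p^{(0)}]$.

Let $Y\subset O$ be the preimage of the Schubert variety. Its ideal is generated by
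the Pl\"ucker coordinates vanishing on it \cite{Ra}. Thus
$\C[J_\infty Y]=(R/\mathfrak a)[1/p^{(0)}]$, which is reduced. As $Y$ is a locally trivial
torus bundle over an open subset of the Schubert variety, the first assertion
follows. For $G/P$, repeat the argument with $G/[P,P]$ and the weights $\la$ that
are characters of $P$.
\qed

Every Schubert variety of a Grassmannian of $k$-planes is covered. Order the
vertices as $k,k-1,\dots,1,k+1,\dots,n-1$, and let the $m_i$ be the lengths of the
diagonals of its Young diagram. The word $i_1,\dots,i_l$ reads the diagram hook
by hook, so it is reduced. Generic determinantal varieties are open subsets of
such Schubert varieties, which recovers the case treated in \cite{LS}.

\subsection{The case of $\widehat{\mathfrak{sl}}_n$}
Here we index the vertices by $0<1<\dots<n-1$ and read subscripts modulo $n$. The
expression $w^{(k)}=r_{k-1}\cdots r_1r_0$ is reduced \cite{KMOU}, so $w^{(k)}$ satisfies
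(S).

For $\la=\La_i$, the module $E$ has a basis indexed by the boxes of a quadrant,
coloured by residues, with residue $i$ at the corner. The arrows move a box one
step towards the corner. By (\ref{eq:M}), $M_w$ is spanned by the $n$-core $\kappa_i(w)$
obtained from the empty diagram by applying $w$. A two-dimensional torus scales
the two directions. Its fixed points in $X_w$ are the partitions contained in
$\kappa_i(w)$. Theorem \ref{th:tensor} gives
\[
\ch D_{w^{(k)}}(\la)=e^\la\prod_{i}
\Bigl(\sum_{\eta\subset\kappa_i(w^{(k)})}\ \prod_{b\in\eta}
e^{-\alpha_{\operatorname{res}b}}\Bigr)^{\la_i}.
\]

\begin{example}\rm
For $n=2$ the cores are staircases. With the Catalan numbers
$C_k=\frac1{k+1}\binom{2k}k$, we get
\[
\dim D_{w^{(k)}}(a\La_0+b\La_1)=C_{k+1}^{\,a}\,C_k^{\,b}\qquad(k\ge1).
\]
For $b=0$, the part of degree zero is Sanderson's module, of dimension $(a+1)^k$.
Catalan numbers occur in a related way as the dimensions of the Weyl modules of
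$\mathfrak{sl}_2[x,y]$, found by Feigin and Loktev \cite{FeL}.
\end{example}

\section{Discussion}

The Poincar\'e polynomials of the varieties $S_v$ are the coefficients of
Nakajima's $t$-analogues of $q$-characters \cite{N4}. In finite type,
Theorem \ref{th:tensor} therefore realizes certain truncations of these, of the kind
introduced by Hernandez and Leclerc \cite{HL}, as graded characters of Demazure
modules.

Theorem \ref{th:image} gives a criterion for any $w$. If $H_*(X_w)\to H(\la)$ is
injective for $\la$ and for the fundamental weights occurring in $\la$, then the
last paragraph of the proof of Theorem \ref{th:tensor} proves (\ref{eq:main}).
Assumption (S) served only to establish this injectivity. For other $w$, the
variety $X_w$ need not be a union of cells, and we have no substitute for
Lemma \ref{le:cells}. We also do not treat non-symmetric Cartan matrices, or the
analogues of $H(\la)$ that correspond to the perfect crystals of higher level in
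\cite{KMOU}.

\end{document}
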